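# The $RO(C_4)$ integral homology of a point from its positive cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos computed the $RO(C_4)$-graded Green functor of $H\underline{\mathbb Z}$. He showed that it is generated, in a generalized sense, by Euler and orientation classes, subject only to the gold relation. We give a short proof of the full result. The only homology we compute directly is that of actual representation spheres, using a chain complex of rank one in each degree. All other groups, and all products, are read off from a four-term exact sequence built from localizations of the resulting ring. The proof uses no spectral sequence, completion or Tate cohomology, and no extension problem arises.

## 1. Introduction

Let $G=C_4$ and $H=H\underline{\mathbb Z}$. Let $\sigma$ be the sign representation and $\lambda$ the rotation of the plane by $\pi/2$. The main theorem of Georgakopoulos [G] has three parts:

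- a complete description of the Green functor $\underline\pi_\bigstar H$;
- its generation by Euler and orientation classes under products, quotients, restrictions, transfers and one extension;
- the reduction of all multiplicative relations to the gold relation.

**Previous proofs.**

- Georgakopoulos [G] treats eight ranges of degrees. In the mixed ranges he compares three spectral sequences and resolves extension problems inductively. The products are then checked one by one.
- Zeng [Ze] treats $C_{p^2}$, including the orientable degrees for $C_4$, by the Tate square and induction through quotient groups.
- Yan [Y] computes the whole $C_4$ Green functor from two generalized Tate squares. One corner requires a spectral sequence with nonzero $d_3$ differentials and a nontrivial extension. Groups, products and Mackey functors are then determined in turn.
- Zhang [Zh] has the most general result, covering all cyclic groups and also norms. There $H$ is the homotopy limit of a zigzag built from family completions and Tate spectra, and this yields a square-zero ideal. (Related gluing appears in [AMR].) The backward maps of the zigzag are constructed from a completeness theorem. The homotopy groups of its terms need a separate computation.

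**What is new.** The new contribution is the proof. We use a zigzag of the same shape as Zhang's, and its rings occur in [Y]. Yan also notes that completions of $H$ can be obtained by inverting orientation classes [Y, §1.2]. Balmer and Gallauer [BG] use covers on whose pieces an Euler class or an orientation class is invertible.

The simplification is that the terms of the zigzag need no separate topological computation. We define each term by inverting a monomial that involves both $\sigma$ and $\lambda$. A high power of such a monomial moves any class into the *positive cone*, the homology of actual representation spheres. So the homotopy rings of the terms are localizations of the positive cone, and the maps between them are the localization maps.

This removes the completions, the construction of the backward map, and every spectral sequence. Each localization is cyclic in each degree, so the remaining algebra fits in two small tables. We also prove that the one extension cannot be avoided, as asserted in [G].

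No computation from the papers above is used.

## 2. Statement

For $K\le G$ and $k,n,m\in\mathbb Z$ write
$$\pi^K_{k,n,m}=\widetilde H^K_k(S^{n\sigma+m\lambda};\underline{\mathbb Z}),$$
and let $\pi^K$ be the sum over all degrees $(k,n,m)$. The Euler classes are the inclusions of $S^0$:
$$a=a_\sigma\in\pi^G_{0,1,0},\qquad b=a_\lambda\in\pi^G_{0,0,1}.$$
The orientation classes are the fundamental classes
$$u=u_{2\sigma}\in\pi^G_{2,2,0},\qquad v=u_\lambda\in\pi^G_{2,0,1},\qquad t=u_\sigma\in\pi^{C_2}_{1,1,0}.$$

Unadorned $\operatorname{res}$ and $\operatorname{tr}$ go between $G$ and $C_2$. We keep the names $b,v$ for the restrictions of these classes. Since $C_2$ acts trivially on $\sigma$, the class $t$ is a unit and $\operatorname{res}a=0$. We choose orientations so that $\operatorname{res}u=t^2$. The bottom level is the ordinary homology of spheres, $\pi^e=\mathbb Z[t^{\pm1},v^{\pm1}]$.

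Put
$$R=\mathbb Z[a,u,b,v]/(2a,\ 4b,\ a^2v-2ub).$$
The last relation is the *gold relation*. It implies $a^3v=0$. Consider the localizations
$$X'=R[\tfrac1{uv}]\longrightarrow X=R[\tfrac1{uvb}]\longleftarrow B=R[\tfrac1{ub}]\longrightarrow Y=R[\tfrac1{aub}]\longleftarrow Y'=R[\tfrac1{ab}].$$

For a degree $(k,n,m)$ with $k$ **even**, put
$$r=n-k,\qquad d=n+2m-k,$$
and let $\epsilon\in\{0,1\}$ be the common parity of $n,r,d$. Two Laurent monomials of this degree are
$$x=a^{\epsilon}\,u^{(n-\epsilon)/2}\,v^{(\epsilon-r)/2}\,b^{(d-\epsilon)/2},\qquad y=a^{r}\,u^{k/2}\,b^{m}.$$

Following [G], for homogeneous classes at the same level we call $z$ a *quotient* $w/f$ if $fz=w$ and $z$ has the same order as $w$.

### Theorem

**(1) Top level.** Write $\pi^G=E\oplus O$, according as $k$ is even or odd. The map $B\to X\times Y$ is injective, and $E$ is the ring of pairs in $X'\times Y'$ whose image in $X\times Y$ lies in $B$. There is an isomorphism of $E$-modules
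$$\partial\colon (X\times Y)\big/\big(B+\operatorname{im}(X'\times Y')\big)\longrightarrow O$$
that lowers $k$ by one. Moreover $O\cdot O=0$.

The groups are given by the following tables, in which $k$ is even.

*Table 1: generators of $\pi^G_{k,n,m}$.* Here $y$ has order $2$. The element $x\in X'$ has infinite order if $d=0$, and order $4/2^\epsilon$ if $d>0$. In particular $(4x,0)=0$ unless $d=0$.

| | $d\ge0,\ k\ge0$ | $d\ge0,\ k<0$ | $d<0,\ k\ge0$ | $d<0,\ k<0$ |
|---|---|---|---|---|
| $r<0$ | $(x,0)$ | $(x,0)$ | $0$ | $0$ |
| $r=0,1$ | $(x,y)$ | $(2x,0)$ | $0$ | $0$ |
| $r=2$ | $(2x,y)$ | $(4x,0)$ | $0$ | $0$ |
| $r\ge3$ | $(4x,0),\ (0,y)$ | $(4x,0)$ | $(0,y)$ | $0$ |

*Table 2: the group $\pi^G_{k-1,n,m}$ and its generator.* Here $\partial x=\partial(x,0)$ and $\partial y=\partial(0,y)$.

| | $d\ge0,\ k\ge0$ | $d\ge0,\ k<0$ | $d<0,\ k\ge0$ | $d<0,\ k<0$ |
|---|---|---|---|---|
| $r<0$ | $0$ | $\mathbb Z/2$: $\partial y$ | $0$ | $\mathbb Z/2$: $\partial y$ |
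| $r=0,1$ | $0$ | $0$ | $0$ | $\mathbb Z/2$: $\partial x=\partial y$ |
| $r=2$ | $0$ | $0$ | $\mathbb Z/2$: $\partial x$ | $\mathbb Z/4$: $\partial x$, with $2\partial x=\partial y$ |
| $r\ge3$ | $0$ | $0$ | $\mathbb Z/2^{2-\epsilon}$: $\partial x$ | $\mathbb Z/2^{2-\epsilon}$: $\partial x$ |

The monomials $x$ and $y$ coincide only for $r=0,1$, and then $\partial x=\partial y$. So the notation $\partial(\text{monomial})$ is unambiguous.

**(2) Lower levels.** We have $\pi^{C_2}=\bar E\oplus\bar O$ with $\bar O\cdot\bar O=0$.

- $\bar E$ is the subring of $\mathbb Z[t^{\pm1},v^{\pm1},b]/(2b)$ spanned by the $t^nv^ib^j$ with $i,j\ge0$ and the $2t^nv^i$ with $i<0$.
- $\bar O$ has $\mathbb F_2$-basis $\partial(t^nv^ib^j)$ with $i,j<0$. The map $\partial$ is $\bar E$-linear on $\mathbb F_2[t^{\pm1},v^{\pm1},b^{\pm1}]$, lowers $k$ by one, and kills all other monomials.

Restriction to $\pi^e$ kills $b$ and $\bar O$. The transfer from $\pi^e$ sends $t^nv^m$ to $2t^nv^m$. A generator of $G$ acts on both lower levels by $(-1)^n$.

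**(3) Upper restriction and transfer.** For $n$ even, put $\bar x=t^nv^{-r/2}b^{d/2}$. Then, with $c,c'$ integers,
$$\operatorname{res}(cx,c'y)=c\bar x,\qquad \operatorname{tr}(c\bar x)=(2cx,0),$$
$$\operatorname{res}\partial x=\partial\bar x,\qquad \operatorname{res}\partial y=0,\qquad \operatorname{tr}\partial\bar x=2\partial x .$$

For $n$ odd, the top group has order at most $2$ and the middle group is cyclic. So each map is determined by whether it vanishes.

- $\operatorname{res}\ne0$ exactly in the degrees $(n-3,n,m)$ with $n\ge3$ and $m\le-2$.
- $\operatorname{tr}\ne0$ exactly in the degrees $(n,n,m)$ with $n\le-3$ and $m\ge0$, and in the degrees $(n+2m,n,m)$ with either $m\le-2$, or $m=-1$ and $n\le-1$.

**(4) Generators.** Let $s=\partial(v^{-1}b^{-1})$, a generator of $\pi^G_{-3,0,-2}=\mathbb Z/4$. The classes $a,b,u,v,t,s$ generate the whole Green functor under ring operations, quotients, restrictions and transfers. Only uniquely determined quotients are needed.

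The class $s$ cannot be obtained from the other five, but the following classes can:
$$2s=\operatorname{tr}(t^{-3})\cdot\frac{a^3}{b^2},\qquad as=\operatorname{tr}(2tv^{-2}),\qquad \operatorname{res}s=t^{-3}\operatorname{res}\frac{a^3}{b^2}.\tag{$*$}$$
Thus $s$ arises from Euler and orientation classes through the extension
$$0\to\mathbb Z/2\{2s\}\to\mathbb Z/4\{s\}\xrightarrow{\ a\ }\mathbb Z/2\{as\}\to0 .$$

**(5) Relations.** All three rings are strictly commutative. Every product of generators is computed by multiplying Laurent monomials and applying the additive relations above and the gold relation. No other relation is needed.

### Background used

We use the following general facts. For (F1) and (F2) see [HHR1, HHR2], and for (F3) see [D].

- **(F1)** $H$ is a commutative ring $G$-spectrum, and restriction followed by transfer is multiplication by the index. The reduced $K$-equivariant homology of a $G$-CW complex with coefficients in $\underline{\mathbb Z}$ is the homology of the $K$-invariants of its reduced cellular chain complex.
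- **(F2)** The cofibre sequence $(G/C_2)_+\to S^0\to S^\sigma$ and its dual give $\operatorname{im}(\operatorname{tr})=\ker(a)$ and $\ker(\operatorname{res})=\operatorname{im}(a)$ in $\pi^G$.
- **(F3)** Classes of degrees $(k,n,m)$ and $(k',n',m')$ commute up to the sign $(-1)^{kk'+nn'}$.

## 3. The positive cone

Let $P^K\subset\pi^K$ be the subring of degrees with $n,m\ge0$. The next lemma is known [HHR2, SY]. We prove it so that no calculation is imported.

**Lemma 1.** *We have $P^G=R$ and $P^{C_2}=\mathbb Z[t,b,v]/(2b)$. The ring $R$ is spanned by the monomials*
$$\text{(I)}\ \ a^\epsilon u^pv^ib^j\quad(\epsilon\le1),\qquad\qquad \text{(II)}\ \ a^ru^qb^m\quad(r\ge2),$$
*which lie in distinct degrees. Such a monomial has order $2$ if it involves $a$, order $4$ if it involves $b$ but not $a$, and infinite order otherwise.*

*Proof.* **Groups.** Let $V=n\sigma+m\lambda$ with $n,m\ge0$, and let $g$ generate $G$. Filter $S^V$ using the flag
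$$0\subset\sigma\subset\dots\subset n\sigma\subset n\sigma+\lambda\subset\dots\subset V.$$
Each $\sigma$ adds one orbit of cells, coming from its two half-lines. Each $\lambda$ adds two free orbits, coming from its four half-axes and four quadrants. The reduced chain groups are therefore
$$D_0=\mathbb Z,\qquad D_k=\mathbb Z[G/C_2]\quad(1\le k\le n),\qquad D_k=\mathbb Z[G]\quad(n<k\le\dim V).$$

This complex is exact below degree $\dim V$. So the image of each boundary map is the annihilator of the image of the preceding one. Inductively, the image of $D_k\to D_{k-1}$ is generated

- by $1,\ 1-g,\ 1+g,\ 1-g,\ 1+g,\dots$ for $k=1,2,\dots,n+1$;
- alternately by $1-\eta g$ and $1+\eta g+g^2+\eta g^3$ from $k=n+2$ on, where $\eta=(-1)^n$.

Each $D_k^G$ is infinite cyclic, generated by the orbit sum. On invariants the boundary out of degree $k$ is thus $0$ for even $k$. For odd $k$ it is $\pm4$ if $n$ is even and $k>n$, and $\pm2$ otherwise.

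Hence $\pi^G_{k,n,m}$ vanishes unless $k$ is even and $0\le k\le\dim V$. In that case it is
$$\mathbb Z\ \text{ if }k=\dim V,\qquad \mathbb Z/4\ \text{ if $n$ is even and }n\le k<\dim V,\qquad \mathbb Z/2\ \text{ otherwise.}$$

At level $C_2$ we may take $n=0$, because $t$ is a unit. Then $V$ is a sum of $2m$ sign representations of $C_2$, and the invariant boundaries are alternately $2$ and $0$. The homology is $\mathbb Z$ in degree $2m$ and $\mathbb Z/2$ in degrees $0,2,\dots,2m-2$. In particular $P^{C_2}$ vanishes when $k-n$ is odd.

**Generators.** We show by induction on $n+m$ that $a,u,b,v$ generate $P^G$. Let $k$ be even, and let $W$ precede $V$ in the flag.

- If $k=\dim V$, then $u^{n/2}v^m$ restricts to a unit of $\pi^e$, so it is a generator.
- If $k\le\dim W$, then $S^W$ contains the $k$-skeleton of $S^V$. So the map induced by $S^W\subset S^V$, which is multiplication by $a$ or $b$, is onto.
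- Otherwise $k=\dim V-1$ and $n$ is odd. Then $\pi^{C_2}_{k,n,m}=0$, so multiplication by $a$ is onto by (F2).

The first two cases, applied to $C_2$, give $P^{C_2}=\mathbb Z[t,b,v]/(2b)$.

**Relations.** The groups above give $2a=4b=0$. Squaring complex numbers defines a $G$-map $S^\lambda\to S^{2\sigma}$ that has degree $2$ and fixes $0$ and $\infty$. Its class $\phi$ satisfies $\phi b=a^2$ and $\phi v=\pm2u$. Hence $a^2v=\phi bv=2ub$, and we get a surjection $R\to P^G$.

By the gold relation, the monomials (I) and (II) span $R$. Their degrees are distinct: $n-k$ equals $\epsilon-2i\le1$ in type (I) and $r\ge2$ in type (II), and within each type the degree determines the exponents. So $R$ is cyclic in each degree. Where $P^G$ is $\mathbb Z/4$ the monomial involves $b$, and where $P^G$ is $\mathbb Z/2$ it involves $a$. The surjection is therefore injective, and the orders are as stated. ∎

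## 4. From the positive cone to all degrees

The classes $a,u,b,v$ are central, by (F3) and $2a=0$. If $f$ is one of them, let $H[1/f]$ be the mapping telescope of $f$. For an $H$-module $M$ put $M[1/f]=M\wedge_HH[1/f]$. We invert a product by inverting each factor. At every level, the homotopy of $M[1/f]$ is the localization of the homotopy of $M$.

The following lemma replaces the Tate square of [GM].

**Lemma 2.** *For every $H$-module $M$, the localization maps give homotopy pullbacks*
$$M\simeq M[\tfrac1u]\times_{M[\frac1{ua}]}M[\tfrac1a],\qquad M\simeq M[\tfrac1v]\times_{M[\frac1{vb}]}M[\tfrac1b].$$

*Proof.* Let $F$ be the fibre of $M\to M[1/u]$. It is contractible as a $C_2$-spectrum, since $\operatorname{res}u$ is a unit. Hence $(G/C_2)_+\wedge F\simeq *$, so $a\colon F\to S^\sigma\wedge F$ is an equivalence. Thus $F\simeq F[1/a]$, which is the first claim.

Likewise, the fibre $F'$ of $M\to M[1/v]$ is nonequivariantly contractible. The circle $S(\lambda)$ is a free $G$-complex, so $S(\lambda)_+\wedge F'\simeq *$. Hence $F'\simeq F'[1/b]$. ∎

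Since $a^3v=0$, we have $H[1/av]\simeq *$. The second pullback for $M=H[1/a]$ then gives $H[1/a]\simeq H[1/ab]$. So the first pullback for $M=H$ reads
$$H\simeq H[\tfrac1u]\times_{H[\frac1{aub}]}H[\tfrac1{ab}].$$
The map out of $H[1/u]$ here factors through $H[1/ub]$. Substituting the second pullback for $M=H[1/u]$, we find that $H$ is the homotopy limit of
$$H[\tfrac1{uv}]\to H[\tfrac1{uvb}]\leftarrow H[\tfrac1{ub}]\to H[\tfrac1{aub}]\leftarrow H[\tfrac1{ab}].\tag{Z}$$

Now comes the key observation. Each monomial $f$ inverted in (Z) has a degree with $n>0$ and $m>0$. So every homogeneous class, multiplied by a high enough power of $f$, lies in the positive cone. Therefore
$$\pi^K_\bigstar H[1/f]=\pi^K[1/f]=P^K[1/f].$$

### Proof of (1)

By Lemma 1, the top-level homotopy of (Z) is the diagram $X'\to X\leftarrow B\to Y\leftarrow Y'$. These rings are concentrated in even $k$. The Mayer–Vietoris sequence of (Z) therefore breaks up as
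$$0\to E\to X'\times B\times Y'\xrightarrow{\ (\xi,\beta,\zeta)\mapsto(\xi-\beta,\ \zeta-\beta)\ }X\times Y\xrightarrow{\ \partial\ }O\to0 .$$

The first map is a ring map. The whole sequence is $\pi^G$-linear up to sign, since (Z) is a diagram of $H$-modules. Signs do not affect the action of $E$: they can arise only for classes with odd $n$, and these are killed by $2$. By parity $O$ acts as zero on $X\times Y$. It therefore acts as zero on $O=\operatorname{im}\partial$.

It remains to write the sequence out in a fixed degree with $k$ even. The group $R[1/f]$ in that degree is a colimit of the cyclic groups of Lemma 1 under multiplication by $f$.

Multiplication by $uv$ or $uvb$ lowers $r=n-k$, so it leads to type (I). Multiplication by $ab$ or $aub$ raises $r$, so it leads to type (II). Multiplication by $ub$ fixes $r$. This gives:

- $X=\langle x\rangle$ has order $4/2^\epsilon$. The group $X'$ is $0$, $\mathbb Zx$ or $X$ according as $d<0$, $d=0$ or $d>0$.
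- $Y=\langle y\rangle$ has order $2$. The group $Y'$ is $0$ or $Y$ according as $k<0$ or $k\ge0$.
- $B=\langle x\rangle$, of order $4/2^\epsilon$, if $r\le1$. It is $\langle y\rangle$, of order $2$, if $r\ge2$.

The generator of $B$ maps to the following element of $X\times Y$:
$$\rho=\begin{cases}(x,0)&\text{if } r<0,\quad\text{since $v$ divides $x$, and $v=0$ in $Y$;}\\ (x,y)&\text{if } r=0,1,\quad\text{since $x$ and $y$ are the same monomial;}\\ (2x,y)&\text{if } r=2,\quad\text{by the gold relation;}\\ (0,y)&\text{if } r\ge3,\quad\text{since $a^3=0$ in $X$.}\end{cases}$$
In each case the order of $\rho$ equals that of $B$. So $B\to X\times Y$ is injective.

Consequently $E$ consists of the pairs $(cx,c'y)$ whose image is a multiple of $\rho$, where $c=0$ if $d<0$ and $c'=0$ if $k<0$. This is Table 1. The group $O$ is the quotient of $X\times Y$ by $\rho$, by $(x,0)$ if $d\ge0$, and by $(0,y)$ if $k\ge0$. This is Table 2. ∎

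### Proof of (2)

At level $C_2$ we have $a=0$ and $u=t^2$. So the last two terms of (Z) vanish, and the first three have homotopy
$$\mathbb Z[t^{\pm1},v^{\pm1},b]/(2b)\longrightarrow\mathbb F_2[t^{\pm1},v^{\pm1},b^{\pm1}]\longleftarrow\mathbb F_2[t^{\pm1},v,b^{\pm1}].$$
These rings are concentrated in even $k-n$. The argument above applies, with kernel $\bar E$ and cokernel $\bar O$.

Restriction to $\pi^e$ kills torsion, hence kills $b$ and $\bar O$. In the homotopy of $H[1/uv]$, the bottom class $t^nv^m$ is a restriction, so its transfer is $2t^nv^m$.

The element $g$ acts on $S^{n\sigma+m\lambda}$ with degree $(-1)^n$. This gives the action on $\pi^e$. It also gives the action on $\pi^{C_2}$, where each group either has order at most $2$ or embeds in $\pi^e$. ∎

## 5. Restrictions and transfers: proof of (3)

**Even $n$.** The terms of (Z) have no homotopy in odd $k$ at any level. So the four-term sequence is an exact sequence of Mackey functors.

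On the terms of (Z), restriction is the ring map with $a\mapsto0$ and $u\mapsto t^2$. It sends $x$ to $\bar x$, so $\operatorname{tr}\bar x=2x$ by (F1). The terms with top level $Y$ or $Y'$ vanish at level $C_2$. The five formulas follow.

**Odd $n$.** By the tables, the top group has order at most $2$. Suppose it has a nonzero element $z$. By (F2), $\operatorname{res}\ne0$ exactly when $z$ is not a multiple of $a$, and $\operatorname{tr}\ne0$ exactly when $az=0$.

Multiplication by $a$ fixes $k$ and raises $n,r,d$ by one. It sends $y$ to the monomial $y$ of the new degree. It sends $x$ to $x$ when starting from even $n$. By the gold relation, it sends $x$ to $2x$ when starting from odd $n$.

*Divisibility by $a$.* The classes $\partial x$ and $\partial y$ are always multiples of $a$. For $z$ in Table 1, the source degree lies in the same column, because $d$ is odd.

- If $r\ne3$, the source lies in the same row, and $z$ is the image of the generator with the same name.
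- If $r=3$, then $z=(0,y)$ and $k\ge0$. For $d\ge0$ we have $z=a\cdot(2x,y)$. For $d<0$ the source group is zero.

So $\operatorname{res}\ne0$ exactly when $r=3$, $k\ge0$ and $d<0$. Since $d=r+2m$, this says $k=n-3\ge0$ and $m\le-2$.

*Annihilation by $a$.* For odd $n$, multiplication by $a$ is injective on $X'\times Y'$, hence on $E$. Now let $z$ be in Table 2, in degree $(k-1,n,m)$.

- If $r\le-3$, then $z=\partial y$ and $az=\partial y\ne0$.
- If $r=-1$, then $z=\partial y$ and $k<0$. The class $az=\partial y$ lies in the row $r=0$, and vanishes exactly when $d+1\ge0$. This says $k-1=n\le-3$ and $m\ge0$.
- If $r\ge1$, then $z=\partial x$ and $d<0$, with $k<0$ if $r=1$. The class $az=2\partial x$ is nonzero in a group $\mathbb Z/4$ unless $d=-1$, when the target group is zero. The case $d=-1$ says $k-1=n+2m$, with either $m\le-2$, or $m=-1$ and $n\le-1$.

These are the stated degrees. ∎

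## 6. Generators and relations

### Proof of (4)

Let $\Gamma$ be the closure of $a,b,u,v,t$ under the stated operations.

**Classes that do not need $s$.** The inverse of a unit is a quotient. So $\Gamma$ contains $t^{-1}$ and all of $\pi^e$. Taking transfers, it contains $\bar E$ and the classes $(4x,0)$.

Any other generator $z$ in Table 1 has the same order as one of its two coordinates. Let $f$ be a high power of $uv$ for the first coordinate, or of $ab$ for the second. Then $fz$ lies in $R$ and has the same order as $z$. Hence $z=(fz)/f$.

This quotient is unique. Either $z$ generates the whole group, so that $f$ is injective on it, or $z$ is the only element of order $2$ in $\mathbb Z\oplus\mathbb Z/2$. Thus $E\subset\Gamma$.

**The formulas $(*)$.** We have $a^3/b^2=(0,a^3b^{-2})$. By (3), the transfers in degrees $(-3,-3,0)$ and $(-3,1,-2)$ are nonzero, and so is the restriction in degree $(0,3,-2)$. All three targets have order $2$. Therefore
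$$\operatorname{tr}(t^{-3})=\partial(a^{-1}u^{-1}),\qquad \operatorname{tr}(2tv^{-2})=\partial(av^{-1}b^{-1})=as,\qquad \operatorname{res}(a^3/b^2)=t^3\operatorname{res}s .$$
Multiplying the first equation by $a^3/b^2$ gives $\partial(a^2u^{-1}b^{-2})$. This equals $2s$ by the row $r=2$ of Table 2.

**The remaining classes.** By the last column of Table 2, the following classes generate groups of order $4$ and $2$ respectively. They are therefore the unique quotients shown:
$$\partial(u^pv^ib^j)=\frac{s}{u^{-p}\,v^{-1-i}\,b^{-1-j}}\qquad(p\le0,\ \ i,j\le-1),$$
$$\partial(a^ru^qb^m)=\frac{2s}{a^{2-r}\,u^{-1-q}\,b^{-2-m}}\qquad(r\le1,\ \ q\le-1,\ \ m\le-2).$$

A generator in Table 2 with $r\ge2$ is $a^\epsilon u^N$ times a class of the first kind, for some $N\ge0$. One with $r\le1$ is $b^N$ times a class of the second kind. So adjoining $s$ gives all of $O$. It also gives $\bar O$, since $\partial(t^nv^ib^j)=t^n\operatorname{res}\partial(v^ib^j)$.

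**The class $s$ is not in $\Gamma$.** Let $\Gamma'$ consist of $\pi^e$, $\pi^{C_2}$ and the subring $E\oplus\{z\in O:2z=0\}$ of $\pi^G$. It contains $a,b,u,v,t$ and is closed under restrictions. It is closed under transfers, because by (3) every transfer lying in $O$ is killed by $2$.

It is also closed under quotients. Suppose $z=w/f$ lies outside $\Gamma'$, so that $z\in O$ has order $4$. Then $w=fz$ has order $4$. Since $O\cdot O=0$, we must have $f\in E$. Hence $w\in O$ has order $4$ and also lies outside $\Gamma'$.

Thus $\Gamma\subset\Gamma'$, while $s\notin\Gamma'$. ∎

### Proof of (5)

By (1), the products at the top level are
$$(\xi,\zeta)(\xi',\zeta')=(\xi\xi',\zeta\zeta'),\qquad(\xi,\zeta)\,\partial(\xi',\zeta')=\partial(\xi\xi',\zeta\zeta'),\qquad O\cdot O=0.$$
A product of two monomials of the form $y$ again has that form. The same holds for $x$, unless both factors contain $a$. In that case one substitution $a^2=2ub/v$ turns the product into $2x$. The tables then identify the result. At the lower levels no substitution is needed.

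The sign in (F3) never matters. At the top level, products of two classes with odd $k$ vanish, and classes with odd $n$ are killed by $2$. At the lower levels, every homogeneous class not killed by $2$ has $k\equiv n\pmod 2$. ∎

This completes the proof of the theorem.

## 7. Translation into the notation of [G]

This section only renames the answer, for comparison with the eight tables of [G, §6]. The names of Mackey functors are those of [G, §3]. Our $n$ and $m$ are signed, and $k$ is even as before.

**Even $n$.** The Mackey functor $\underline H_k(S^{n\sigma+m\lambda})$ is:

| | $r<0$, or $r=0$ and $k\ge0$ | $r=0,\ k<0$ | $r=2,\ k\ge0$ | $r\ge4,\ k\ge0$ | $r\ge2,\ k<0$ |
|---|---|---|---|---|---|
| $d>0$ | $\langle\mathbb Z/4\rangle$ | $Q$ | $\langle\mathbb Z/2\rangle$ | $\langle\mathbb Z/2\rangle$ | $0$ |
| $d=0$ | $\underline{\mathbb Z}$ | $p^*L$ | $L^\sharp$ | $L\oplus\langle\mathbb Z/2\rangle$ | $L$ |
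| $d<0$ | $0$ | $0$ | $0$ | $\langle\mathbb Z/2\rangle$ | $0$ |

For $r\ge2$ and $d<0$, the functor $\underline H_{k-1}$ is $\langle\mathbb Z/4\rangle$, except that it is $Q^\sharp$ when $r=2$ and $k\ge0$. The other nonzero entries of Table 2 give $\langle\mathbb Z/2\rangle$.

**Odd $n$.** The exceptional degrees in (3) give:

- $\underline H_{n-3}=Q^\sharp$ for $n\ge3$ and $m\le-2$;
- $\underline H_n=p^*L_-$ for $n\le-3$ and $m=0$;
- $\underline H_n=Q$ for $n\le-3$ and $m>0$;
- $\underline H_{n+2m}=L_-$ for $m\le-2$, and for $m=-1$ with $n\le-1$.

In every other degree the functor is the direct sum of its top level, which is $0$ or $\langle\mathbb Z/2\rangle$, and its two lower levels. In degree $n+2m$ the lower levels form $\mathbb Z_-$ if $m\ge0$ and $\mathbb Z_-^\flat$ if $m<0$. Elsewhere they form $\overline{\langle\mathbb Z/2\rangle}$ or $0$, as listed in (2).

**Generators.** The basic fractions and transfers of [G] are
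$$\frac{u_\lambda}{u_{2\sigma}}=\Big(\frac vu,0\Big),\qquad \frac{2a_\lambda}{a_\sigma}=\Big(\frac{av}u,0\Big),\qquad \frac{2u_{2\sigma}}{u_\lambda}=\Big(\frac{2u}v,\frac{a^2}b\Big),$$
$$\frac{4u_{2\sigma}^p}{u_\lambda^i}=\Big(\frac{4u^p}{v^i},0\Big),\qquad \frac{a_\sigma^3}{a_\lambda^j}=\Big(0,\frac{a^3}{b^j}\Big),\qquad \frac{2s}{a_\sigma}=\partial(au^{-1}b^{-2}),$$
$$w_{2p+1}=\partial(a^{-1}u^{-p}),\qquad x_{2p-1,\,i}=\partial(au^{-p}v^{1-i}b^{-1}).$$
The other fractions are obtained by shifting exponents.

**Relations.** The coordinates of a class in $E$ record the results of clearing its denominators by powers of $uv$ and of $ab$. So (5) carries out the denominator-clearing arguments of [G, Appendix A] all at once. For example, the two products that need special treatment in [G, §4.2] become
$$\Big(\frac{2u_{2\sigma}}{u_\lambda}\Big)^2=\Big(\frac{4u^2}{v^2},\frac{a^4}{b^2}\Big)=\frac{4u_{2\sigma}^2}{u_\lambda^2}+\frac{a_\sigma^4}{a_\lambda^2},\qquad s\cdot\frac{2u_{2\sigma}}{u_\lambda}=2\,\partial(uv^{-2}b^{-1})=2u_{2\sigma}\cdot\frac{s}{u_\lambda}.$$
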